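\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\te}{\otimes}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{\mathcal{E}\mathit{nd}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Mat}{Mat}
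\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title[Collapsing walls and effective divisors]{Collapsing walls and effective divisors for surfaces of positive Kodaira dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a polarized complex surface of positive Kodaira dimension. In every rank, we show that the general stable sheaf on $S$ is Bridgeland stable outside a wall whose radius tends to zero as $c_2$ grows. This gives an explicit cone of big divisors on the moduli space, governed by the signature of $S$. It follows that $\PP^2$ is the only surface of positive signature on which Brill--Noether divisors compute the effective cone of the Hilbert scheme of $n\gg0$ points. The proof tests destabilizing objects against Frobenius direct images in large characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
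\tableofcontents

\section{Introduction}

In this paper, we study the Bridgeland stability of the general sheaf on a surface of positive Kodaira dimension, and we apply the result to effective cones of moduli spaces.

Let $S$ be a smooth complex projective surface with canonical class $K$ and polarization $H$. Let $M(\xi)$ be the moduli space of semistable sheaves with fixed determinant and Chern character $\xi$. A vector bundle $V$ with $H^*(V\te E)=0$ for the general $E\in M(\xi)$ defines a \emph{Brill--Noether divisor}, the locus where this cohomology jumps. Extending work of Huizenga \cite{Hu}, Coskun, Huizenga and Woolf \cite{CHW} computed the effective cone of every $M(\xi)$ on $\PP^2$. Their answer has two parts. The general sheaf is destabilized along a Bridgeland wall, called the \emph{collapsing wall}. The corresponding edge of the effective cone is spanned by a Brill--Noether divisor.

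\begin{problem}\label{prob}
On an arbitrary surface, where is the general sheaf destabilized? Do Brill--Noether divisors still compute the effective cone?
\end{problem}

Wall-crossing is understood in detail for the plane \cite{ABCH,LZ} and for K3 and abelian surfaces \cite{BM2,Yo}, and Ryan \cite{Ry} has carried the method of \cite{CHW} to the quadric. These results depend on $-K$ being nef. For arbitrary surfaces, Bolognese et al.\ \cite{Bol} and Coskun and Huizenga \cite{CH} compute the \emph{largest} wall when $c_2\gg0$, and obtain nef divisors. Their bounds on the rank of a destabilizing object are uniform in $c_2$ only for walls of radius at least of order $\sqrt{c_2}$. Problem \ref{prob} concerns the smallest walls, where these ranks are unbounded and the deformation theory is obstructed.

Our main theorem answers the first question asymptotically, for every surface of positive Kodaira dimension.

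\begin{theorem}\label{thm-main}
Suppose $\kappa(S)\geq1$. Fix $H$, a rank $r\ge1$, a determinant $c_1$, a twisting class $D\in\NS(S)_{\mathbb Q}$ and a number $\rho>0$. If $c_2\gg0$, then in the $(H,D)$-half-plane the general $E\in M(\xi)$ is Bridgeland stable along every numerical wall of radius at least $\rho$ to the left of the vertical wall.
\end{theorem}

Thus the collapsing wall disappears in the limit. On $\PP^2$, by contrast, its radius exceeds $\sqrt5/2$ unless the edge of the cone comes from an exceptional bundle \cite[\S5]{CHW}. We prove a similar statement for one-dimensional sheaves in Theorem \ref{thm-torsion}.

Stability of the general sheaf produces divisors. Let
$$\tau=K^2-8\chi(\OO_S)$$
be the signature of $S$. As on the plane, the rank one characters $\zeta$ of total slope $tH$ and discriminant $\Delta$ satisfying $\chi(\xi\te\zeta)=0$ form a parabola $Q_\xi$ in the $(t,\Delta)$-plane. Each of them defines a divisor class $\lambda(\zeta)$ on $M(\xi)$.

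\begin{theorem}\label{thm-big}
Suppose $\kappa(S)\ge1$, and fix $H$, $r$, $c_1$ and $\eps>0$. If $c_2\gg0$, then $\lambda(\zeta)$ is big for every $\zeta$ on the right branch of $Q_\xi$ with
$$\Delta(\zeta)\geq-\frac\tau8+\eps .$$
\end{theorem}

When $\tau>0$, some of these characters violate the Bogomolov inequality, so no semistable bundle has their invariants. For the Hilbert scheme $S^{[n]}$ we can exclude all bundles at once. Write $\partial$ for the divisor of nonreduced schemes, and $N^{[n]}$ for the class induced by a divisor $N$ on $S$.

\begin{theorem}\label{thm-fail}
Let $S\ne\PP^2$ have positive signature. For every $n\gg0$, some big class $tH^{[n]}-\frac12\partial$ on $S^{[n]}$ lies outside the closed cone spanned by $\partial$, the classes $N^{[n]}$ with $N$ effective, and the Brill--Noether divisors of all vector bundles.
\end{theorem}

This answers the second question in the negative. We do not locate the edge of the effective cone: Theorem \ref{thm-big} is an inner bound, and when $\tau<0$ Brill--Noether divisors may give a better one. We also do not make the bound on $c_2$ explicit.

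The proof of Theorem \ref{thm-main} reduces to a general line bundle $F$ on a curve of large degree. Subobjects of $F$ whose rank is small compared with this degree are excluded by specializing $F$ to a bundle of high rank on a fixed curve. Here we use $K\cdot H>0$. For the remaining subobjects we need a test bundle of discriminant close to $-\tau/8$, which need not exist over $\mathbb C$. Modulo a large prime, the Frobenius direct image of a line bundle is such a bundle. Its rank is $p^2$, so the main difficulty is to make every estimate linear in the rank.

The signature plays a related role in the theory of Ulrich bundles. Anghel \cite{An} uses it with the Bogomolov inequality to obstruct them over $\mathbb C$, and Pine \cite{Pi} constructs them in positive characteristic from Frobenius direct images. Proposition \ref{prop-BN} is an analogue of Anghel's obstruction.

\subsection*{Organization of the paper}
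In \S\ref{sec-prelim}, we fix notation and recall what we need about tilted hearts. In \S\ref{sec-curves}, we degenerate one-dimensional sheaves and treat subobjects of small rank. In \S\ref{sec-frob}, we treat subobjects of large rank. We prove Theorem \ref{thm-main} in \S\ref{sec-rank}. In \S\ref{sec-eff}, we deduce the results on divisors and compare the plane with a fake projective plane.

\section{Preliminaries}\label{sec-prelim}

Our reference for moduli of sheaves is \cite{HL}. From now on $\kappa(S)\geq1$. We use this only through two consequences: $K\cdot H>0$, and $\mu_{\min}(\Omega_S)\geq0$ by Miyaoka's theorem \cite{Mi}. After rescaling, $H$ is very ample. Put $h=H^2$.

\subsection{Invariants}
Write a character of positive rank as $\ch_0\cdot e^{\nu}(1-\Delta[\mathrm{pt}])$. Then $\nu$ is its total slope and $\Delta$ is its discriminant. For $B\in\NS(S)_{\mathbb R}$ put $\ch^B=e^{-B}\ch$, and for a number $a$ put
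$$d=H\cdot\ch_1^B,\qquad c=\ch_2^B,\qquad z=c-a\rk .$$
The \emph{$B$-slope} is $d/\rk$. Since $\td(S)=e^{-K/2}(1-\frac\tau8[\mathrm{pt}])$, a rank one character $\zeta$ satisfies
\begin{equation}\label{eq-RR}
\chi(-\te\zeta)=z(-)\quad\text{for}\quad B=\tfrac12K-\nu(\zeta),\quad a=\Delta(\zeta)+\tfrac\tau8 .
\end{equation}
Let $G$ be torsion-free, with Harder--Narasimhan factors of ranks $r_i$ and $B$-slopes $\mu_i$. The Bogomolov inequality and the Hodge index theorem give $c(G)\le\sum r_i\mu_i^2/2h$. If the $\mu_i$ all lie in $[0,s]$, or all lie in $[-s,0]$, it follows that
\begin{equation}\label{eq-Bog}
c(G)\le\frac{s|d(G)|}{2h}\qquad\text{and}\qquad c(G)\le\frac{d(G)^2}{2h}.
\end{equation}

\subsection{Bridgeland stability}
Let $\cT_B$ consist of the sheaves all of whose nonzero torsion-free quotients have positive $B$-slope. Let $\cF_B$ consist of the torsion-free sheaves with no subsheaf of positive $B$-slope. For $a>0$, the heart $\cA_B=\langle\cF_B[1],\cT_B\rangle$ and the charge $-z+\sqrt{-1}\,d$ define a stability condition $\sigma_{B,a}$ \cite{Br,AB}. In particular, $d\ge0$ on $\cA_B$, and a nonzero object with $d=0$ has $z>0$. For rational $B$ the heart is noetherian.

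The word \emph{subobject} always refers to $\cA_B$. A subobject of $E\in\cT_B$ is a map of sheaves $A\to E$ with $A\in\cT_B$ and kernel $A'\in\cF_B$. If $d(E)>0$ and $z(E)=0$, then $E$ is stable if and only if $z(A)<0$ for every proper nonzero subobject $A$.

The $(H,D)$-half-plane consists of the $\sigma_{B,a}$ with $B=D-tH$ and $a=\alpha^2h/2$. The numerical walls for $\xi$ to the left of the vertical wall are nested semicircles, and stability is constant along each of them \cite{Ma}. Their apexes are the points with $d(\xi)>0$ and $z(\xi)=0$. They are parameterized by $t$, and the radius $\alpha$ increases with $t$. The following is a form of Bertram's lemma (see \cite[\S6]{ABCH}).

\begin{lemma}\label{lem-Bertram}
A slope-semistable sheaf $E$ which is stable at the apex $t_0$ is stable at every apex $t_1>t_0$.
\end{lemma}
\begin{proof}
Let $A$ be a proper nonzero subobject at $t_1$ with $z(A)\ge0$. For $t_0\le t\le t_1$, the $\cT_{D-tH}$-part $A_t$ of $A$ is a subobject of $E$ at $t$. Where $A_t$ is constant, the derivative of $z(A_t)$ is $d(A_t)-\rk(A_t)d(E)/\rk E\le0$. Where it jumps as $t$ decreases, we discard a semistable factor of $B$-slope $0$, and this factor has $z<0$. Hence $z(A_{t_0})\ge0$, with strict inequality if $A_{t_0}\neq A$. This contradicts stability at $t_0$.
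\end{proof}

\subsection{Specialization}
From now on $B$ is rational. A \emph{limit} of an irreducible family of sheaves is a point of its closure in the stack of coherent sheaves.

\begin{lemma}\label{lem-spec}
If the very general member of an irreducible family in $\cT_B$ has a subobject of numerical class $v$, then so does every limit lying in $\cT_B$.
\end{lemma}
\begin{proof}
The subobject spreads out over a variety dominating the family. Restrict to a smooth curve through the limit. The subobject extends across the missing point by the valuative criterion for Quot spaces in the constant family of a noetherian heart (\cite[\S3]{AP}, \cite[\S11]{BLM}).
\end{proof}

We use two further facts. For fixed $r,c_1$ and $c_2\gg0$, the space $M(\xi)$ is nonempty, normal and irreducible. Its general member is slope-stable, and is locally free if $r\ge2$ (\cite{GL,OG}, \cite[Ch.~9]{HL}). Second, obstructions to deforming a sheaf $E$ have trace zero. Hence the stack of sheaves is smooth at $E$ if $H^0(K)\to\Hom(E,E\te K)$ is surjective (\cite{Ar}, \cite[\S4.5]{HL}).

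\section{Sheaves supported on curves}\label{sec-curves}

Fix $m_0$ so that the following hold for all $m\ge m_0$. Every line bundle algebraically equivalent to $mH$ is very ample and has no higher cohomology. Smooth curves $C\in|mH|$ have genus $g\ge2(K+H)\cdot C+3$.

Fix a smooth $C_0\in|m_0H|$. Let $\cJ(k,e)$ be the family of line bundles of Euler characteristic $e$ on smooth curves algebraically equivalent to $kC_0$. It is irreducible. We identify sheaves on curves with their direct images on $S$. A bundle $F$ of rank $j$ on $C$ then has
$$d(F)=j\,C\cdot H,\qquad c(F)=\deg F-j(C^2/2+B\cdot C).$$

\subsection{Two degenerations}

\begin{lemma}\label{lem-limits}
\begin{enumerate}
\item A direct sum of limits of $\cJ(k_1,e_1)$ and $\cJ(k_2,e_2)$ is a limit of $\cJ(k_1+k_2,e_1+e_2)$.
\item Every bundle $F$ of rank $k$ on a smooth curve $C\in|\ell C_0|$ is a limit of $\cJ(k\ell,\chi(F))$.
\end{enumerate}
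\end{lemma}
\begin{proof}
(1) We may assume that the summands $F_1,F_2$ are line bundles on transverse smooth curves. Some extension of $F_2$ by $F_1$ is a line bundle on the union, and it specializes to $F_1\oplus F_2$. Line bundles on a curve extend along any smoothing of the curve, after an \'etale base change.

(2) We may assume that $F$ is general. Put $M=(K+H)|_C$. We first claim that the traceless endomorphisms satisfy
\begin{equation}\label{eq-Higgs}
H^0(\End_0F\te M)=0 .
\end{equation}
Take a sum $\bigoplus L_i$ of general line bundles whose degrees differ by at most one. Its $M$-valued endomorphisms are diagonal, with entries $s_i\in H^0(M)$. Deform it in the direction of general classes $e_i\in H^1(L_{i+1}^{-1}L_i)$. An endomorphism lifts to first order only if each $(s_i-s_{i+1})e_i$ vanishes in $H^1(L_{i+1}^{-1}L_iM)$. Multiplication by a nonzero section of $M$ surjects onto this space, whose dimension is at least $g-2-\deg M\ge h^0(M)$. So no nonzero section kills a general $e_i$. Only scalars lift, and \eqref{eq-Higgs} follows.

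By \eqref{eq-Higgs} and $H^1(K-C)=0$, the map $H^0(K)\to\Hom(F,F\te K)$ is onto. Thus $F$ has a versal deformation on $S$ with smooth base $T$. For $x\in C$, the bundle $K|_C(x)$ embeds in $M$, so Serre duality gives $H^1(\End_0F\te\OO_C(C)(-x))=0$. Therefore $\mathcal Ext^1_S(F,F)=\End F\te\OO_C(C)$ is globally generated. All its sections come from $\Ext^1_S(F,F)$, since $C$ is a curve.

Near $(0,x)\in T\times S$, the family is the cokernel of a $k\times k$ matrix vanishing at $(0,x)$. Global generation says that the resulting map to $\Mat_k$ is a submersion there. After shrinking $T$, the locus of corank at least $2$ has codimension $4$ in $T\times S$, and the locus of corank $1$ is a smooth divisor. So the general deformation of $F$ is a line bundle on a smooth curve.
\end{proof}

\subsection{Subobjects of small rank}
Let $F$ be a general bundle of rank $k$ on $C=C_0$. By a theorem of Lange \cite{La}, a subsheaf $I\subset F$ of rank $j$ has slope at most $\mu(F)-(1-j/k)(g-1)$. Equivalently,
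\begin{equation}\label{eq-Lange}
c(I)\le \frac jk\,c(F)-(g-1)\frac{j(k-j)}k .
\end{equation}
Let $A\to F$ be a subobject with kernel $A'$ and image $I$, of rank $j$ on $C$. The torsion subsheaf $T$ of $A$ injects into $F$. Let $k-l$ be its rank on $C$. Then
\begin{equation}\label{eq-jl}
d(A)\le j\,C\cdot H,\qquad d(F/A)\le l\,C\cdot H,\qquad j-(k-l)\le\min(l,\rk A).
\end{equation}
Put $\bar A=A/T$. Since $\bar A(-C)\subset A'\subset\bar A$, the $B$-slopes of $A'$ lie in $[-C\cdot H,0]$ and those of $\bar A$ lie in $[0,C\cdot H]$. Moreover $|d(A')|\le d(I)$ and $d(\bar A)\le d(I/T)$. Apply \eqref{eq-Bog} and \eqref{eq-Lange} to $c(A)=c(I)+c(A')=c(T)+c(\bar A)$, and use $2g-2=C^2+K\cdot C$. We obtain
\begin{align}
c(A)&\le j\left(\frac{c(F)}k-\frac{K\cdot C}2+(g-1)\frac jk\right),\label{eq-first}\\
c(A)&\le\frac{k-l}k\,c(F)-(g-1)\frac{l(k-l)}k+\min(l,\rk A)\frac{C^2}2.\label{eq-second}
\end{align}

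\begin{proposition}\label{prop-small}
There is a $\gamma_1>0$, independent of $B,k,e$, with the following property. If $F\in\cJ(k,e)$ is very general and $|c(F)|\le\gamma_1k$, then every subobject with $\rk A\le\gamma_1k$ satisfies
$$c(A)-c(F)\frac{d(A)}{d(F)}\le-\gamma_1\min\{d(A),d(F/A)\}.$$
\end{proposition}
\begin{proof}
By Lemmas \ref{lem-spec} and \ref{lem-limits}, we may replace $F$ by a general bundle of rank $k$ on $C$. Put $\theta=K\cdot C/4>0$ and $x=\theta/(g-1)$, and assume $\gamma_1\le x/2$. Call the left side $X$.

If $j\le xk$, then \eqref{eq-jl} and \eqref{eq-first} give $X\le j(2\gamma_1-\theta)$. If $l\le xk$, then \eqref{eq-jl} and \eqref{eq-second} give $X\le l(2\gamma_1-\theta)$. Otherwise $l>xk$ and $k-l\ge j-\rk A\ge xk/2$, so \eqref{eq-second} gives
$$X\le k\left(2\gamma_1+\gamma_1C^2/2-(g-1)x^2/2\right).$$
In each case, the claim follows from \eqref{eq-jl} once $\gamma_1$ is small.
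\end{proof}

\section{The Frobenius direct image}\label{sec-frob}

In this section, we show that $c(A)\le|c(F)|+o(k)$ for all subobjects of a very general $F\in\cJ(k,e)$. This excludes the subobjects not covered by Proposition \ref{prop-small}.

\subsection{Approximate orthogonality on a curve}
A semistable bundle on a curve has a cohomologically orthogonal bundle, whose rank depends on its own. We need an approximate version in which this dependence disappears. The next lemma uses the Wong sequences and blow-ups of \cite{IQS,BJP}. We include a proof of the uniform statement we need.

\begin{lemma}\label{lem-matrix}
Given $t\geq1$ and $\eps>0$, there is an integer $w\geq 1$ with the following property. Let $X,Y$ be finite-dimensional vector spaces over a field, and let $\cB\subset\Hom(X,Y)$ have dimension at most $t$. Suppose that $\dim U-\dim\cB U\le b$ for every $U\subset X$. Then some element of $\cB\te\Mat_w$ has kernel of dimension at most $w(b+\eps\dim X)$.
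\end{lemma}
\begin{proof}
Let $\beta_1,\dots,\beta_t$ span $\cB$, and let them act diagonally on $X^e$. Filtering by coordinates shows that $\dim U-\dim\cB U\le eb$ for $U\subset X^e$. Put $n=\dim X^e$ and $L=\lceil2/\eps\rceil$. Suppose that $\phi\in\cB\te\Mat_e$ has kernel $N$ of dimension greater than $eb+\eps n$. We improve $\phi$.

Choose complements to $N$ and $\im\phi$. Let $\psi:Y^e\to X^e$ be the resulting partial inverse, and let $\pi$ be the projection to the cokernel. For each word of length $1\le\ell\le L$, consider the map
$$\pi\beta_{i_\ell}\psi\beta_{i_{\ell-1}}\cdots\psi\beta_{i_1}:N\to Y^e/\im\phi .$$
Let $U_0$ be the intersection of the kernels of these maps, and put $U_j=U_0\oplus\psi\cB U_{j-1}$. For $j\le L$ we have $\cB U_{j-1}\subset\im\phi$, so $\dim U_j=\dim U_0+\dim\cB U_{j-1}$. The $U_j$ increase, so $\dim U_j-\dim U_{j-1}\le n/L$ for some $j\leq L$. Hence $\dim U_0\le eb+\eps n/2$. Consequently, the map attached to some word has rank at least $\eps n/(2Lt^L)$.

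For this word, define $\phi'\in\cB\te\Mat_{e(\ell+1)}$ by
$$\phi'(x_0,\dots,x_\ell)=(\phi x_0,\ \phi x_1+\beta_{i_1}x_0,\ \dots,\ \phi x_\ell+\beta_{i_\ell}x_{\ell-1}).$$
Taking $N$-components embeds $\ker\phi'$ in $N^{\ell+1}$. The image meets $N\oplus0\oplus\dots\oplus0$ inside the kernel of our word. Thus the ratio of the dimension of the kernel to that of the source drops by at least $\eps/(2L(L+1)t^L)$.

Starting from $\phi=0$ and $e=1$, the process stops with $e$ bounded in terms of $t$ and $\eps$. Let $w$ be a common multiple of the possible values of $e$.
\end{proof}

We pass to bundles through Kronecker modules, as in \cite{AK}.

\begin{lemma}\label{lem-curve}
Given $g\ge2$ and $b\ge0$, there is an integer $u\geq 1$ with the following property. Let $G$ be a bundle of rank $R$ on a smooth projective curve of genus $g$ over any algebraically closed field. If $\chi(W)\le bR$ for all $W\subset G$, then some bundle $U$ of rank $u$ and degree $0$ has $h^0(G\te U)\le u(b+2)R$.
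\end{lemma}
\begin{proof}
Choose line bundles $P$ and $Q$ of degrees $f=2g-1$ and $q\geq2g$. Every $W\subset G$ satisfies
$$h^0(W\te P)\le bR+f\rk W .$$
Indeed, the part of its Harder--Narasimhan filtration with nonnegative slopes has no $H^1$ after twisting by $P$. The other factors contribute at most $g+1\le f$ sections per unit of rank.

Let $\cB=\Hom(P^{\oplus(q+f)},(P\te Q)^{\oplus f})$ act from $X=H^0(G\te P)^{q+f}$ to $Y=H^0(G\te P\te Q)^f$. Given $X'\subset X$, the coordinates of its elements generate a subsheaf $W\te P$. Then $\dim X'\le(q+f)h^0(W\te P)$. Choosing $\rk W$ generically independent coordinates shows that $\dim\cB X'\ge f(q+1-g)\rk W$. Hence
$$\dim X'-\dim\cB X'\le(q+f)bR+f(f+g-1)R\le q(b+1)R,$$
once $q$ is large in terms of $g$ and $b$. Also $\dim X\le(q+f)(b+f)R$.

By Lemma \ref{lem-matrix}, there is a $w=w(g,b)$ such that the general element of $\cB\te\Mat_w$ has kernel of dimension at most $wq(b+2)R$. This element is a surjection of bundles $P^{\oplus w(q+f)}\to(P\te Q)^{\oplus wf}$. Its kernel $U$ has rank $u=wq$ and degree $0$, and $H^0(G\te U)$ is the kernel just estimated.
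\end{proof}

\subsection{The test bundle}
In this subsection, $S$ is replaced by its reduction to an algebraically closed field of large characteristic $p$. The conditions $K\cdot H>0$ and $\mu_{\min}(\Omega_S)\ge0$ persist. Write $\Fr$ for the Frobenius morphism.

By a theorem of Koseki \cite[Theorem 1.1]{Ko}, every slope-semistable sheaf on $S$ has $\Delta\ge-b_0$, where $b_0\geq 0$ is bounded in terms of $K^2$ and $\chi(\OO)$ of the minimal model. So $b_0$ can be chosen independent of $p$, and \eqref{eq-Bog} holds with an extra term $b_0\rk G$.

The next lemma is essentially due to Sun \cite{Sun}. We adapt his argument to allow $\Omega_S$ to be unstable.

\begin{lemma}\label{lem-Sun}
For every line bundle $M$, the bundle $V=\Fr_*M$ is slope-semistable.
\end{lemma}
\begin{proof}
By \cite[\S3]{Sun}, $\Fr^*V$ has a filtration with associated graded $M\te T^\bullet$, where $T^\bullet$ is the symmetric algebra of $\Omega_S$ modulo $p$th powers of $1$-forms. Up to sign, the canonical connection acts on it by formal differentiation.

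If $\Omega_S$ is strongly semistable, then each $T^l$ is semistable \cite{RR}. In this case put $\lambda_1=\lambda_2=K\cdot H/2$, and let $x,y$ be any basis of $\Omega_S$ at the generic point.

Otherwise, let $e\geq0$ be minimal such that $\Fr^{e*}\Omega_S$ is unstable, and let its slopes be $p^e\lambda_1>p^e\lambda_2$. Let $x,y$ be a generic basis of this pullback, with $x$ spanning the destabilizing subsheaf. We have $\lambda_1+\lambda_2=K\cdot H$, and we claim $\lambda_2\ge0$. For $e=0$ this is our hypothesis. For $e>0$ the destabilizing subsheaf is not horizontal, and its second fundamental form gives $p^e(\lambda_1-\lambda_2)\le K\cdot H/2$.

Let $W\subset V$. The associated graded of $\Fr^*W$, pulled back by $\Fr^e$ in the second case, is generically a graded space of truncated polynomials in $x,y$ which is closed under $\partial_x$ and $\partial_y$. Let $\Sigma\subset\{0,\dots,p-1\}^2$ be the set of its leading exponents, where the term with the smallest power of $x$ leads. Then $\Sigma$ is closed under decreasing either coordinate. Each coordinate therefore has average at most $(p-1)/2$ on $\Sigma$. Using semistability of the $T^l$ in the first case, and their filtration by powers of $x$ in the second, we find
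$$p\,\mu(W)\le M\cdot H+\frac1{|\Sigma|}\sum_{(i,j)\in\Sigma}(i\lambda_1+j\lambda_2)\le M\cdot H+\frac{p-1}2K\cdot H=p\,\mu(V).\qedhere$$
\end{proof}

We will restrict $V$ to a curve chosen before $p$, so the restriction need not be semistable. Bogomolov's argument for the restriction theorem still bounds the failure, independently of the curve.

\begin{lemma}\label{lem-restrict}
Let $V$ be a slope-semistable bundle of rank $R$, and let $C\in|mH|$ be smooth. Every $W\subset V|_C$ satisfies
$$\deg W-\rk(W)\,\nu(V)\cdot C\le R(\Delta(V)+b_0).$$
\end{lemma}
\begin{proof}
We may assume that $W$ is saturated, of corank $j$. Let $V'\subset V$ be its preimage, and twist by $B=\nu(V)$. Since $V(-C)\subset V'\subset V$, the $B$-slopes of $V'$ lie in $[-C\cdot H,0]$. Also $d(V')=-j\,C\cdot H$. Hence $c(V')\le jC^2/2+b_0R$. On the other hand,
$$c(V')=-R\Delta(V)+\deg W-\rk(W)\,\nu(V)\cdot C+jC^2/2.\qedhere$$
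\end{proof}

\subsection{Return to characteristic zero}
Put $b=b_0+|\tau|/8+2$.

\begin{proposition}\label{prop-block}
Let $C\in|\ell C_0|$ be smooth of genus $g$, and let $u=u(g,b)$ be as in Lemma \ref{lem-curve}. Given $B$, choose a line bundle $L$ on $C$ with $|c(L)|\le1$. If $U$ is a very general bundle of rank $u$ and degree $0$ on $C$, then every subobject $A$ of $L\te U$ has $c(A)\le u(b+2)$.
\end{proposition}
\begin{proof}
Spread out $S,H,C,L$ and generators of $\NS(S)$ over a finitely generated ring $\Lambda_0\subset\mathbb C$. On a geometric fiber of characteristic $p$, choose a line bundle $M$ with
$$c_1(M)=-pB-\lfloor\sqrt p\rfloor H+O(1),$$
and put $V=\Fr_*M$. By Grothendieck--Riemann--Roch, $p^{-2}\ch(V)\td(S)\to e^{-B}$ as $p\to\infty$. Thus
$$\nu(V)\to\tfrac12K-B,\qquad\Delta(V)\to-\tfrac\tau8,\qquad \nu(V)\cdot C+\deg L+1-g\to c(L).$$
By Lemmas \ref{lem-Sun} and \ref{lem-restrict}, for $p\gg0$ every $W\subset V|_C\te L$ has $\chi(W)\le bp^2$. By Lemma \ref{lem-curve}, the inequality
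\begin{equation}\label{eq-h0}
h^0(V\te L\te U')\le u(b+2)p^2
\end{equation}
holds on a dense open subset of the irreducible stack of bundles $U'$ of rank $u$ and degree $0$ on this fiber of $C$.

Now spread out $U$ and $A\to L\te U$ over a larger finitely generated ring $\Lambda$. We may assume that the kernel $A'$, the image and the cokernel are flat, and that the torsion and Harder--Narasimhan filtrations of $A$ and $A'$ specialize to those of the fibers. As $U$ is very general, $\operatorname{Spec}\Lambda$ dominates the stack of bundles over $\Lambda_0$. So it has geometric points of arbitrarily large characteristic at which $U$ satisfies \eqref{eq-h0}.

For torsion-free sheaves $G$ of bounded rank, $\mu_{\max}(\Fr^*G)\le p\,\mu_{\max}(G)+O(1)$ and $\mu_{\min}(\Fr^*G)\ge p\,\mu_{\min}(G)-O(1)$ uniformly in $p$ \cite[Corollary 2.5]{Lan}. Since $A'\in\cF_B$ and $A\in\cT_B$, for $p\gg0$ we get
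$$\mu_{\max}(M\te\Fr^*A')<0,\qquad\mu_{\min}(M\te\Fr^*(A/\mathrm{torsion}))>K\cdot H .$$
Therefore $H^0(V\te A')=H^2(V\te A)=0$, and
$$\chi(V\te A)\le h^0(V\te A)\le h^0(V\te L\te U)\le u(b+2)p^2 .$$
Divide by $p^2$ and let $p\to\infty$.
\end{proof}

\begin{proposition}\label{prop-large}
Let $\eps>0$. For $k\gg0$, uniformly in $B$ and $e$, every subobject $A$ of a very general $F\in\cJ(k,e)$ has $c(A)\le|c(F)|+\eps k$.
\end{proposition}
\begin{proof}
Let $\delta(k,e)$ be the supremum of these numbers $c(A)$, and write $c(k,e)=c(F)$. A subobject of an extension is an extension of subobjects. Hence $\delta$ is subadditive, by Lemmas \ref{lem-spec} and \ref{lem-limits}(1). The sequence $0\to F\to F(x)\to\OO_x\to0$ shows that
$$\delta(k,e)\le\delta(k,e+1)\le\delta(k,e)+1 .$$
Fix $\ell$. Proposition \ref{prop-block} and Lemma \ref{lem-limits}(2) give an $e_1$ with $|c(u\ell,e_1)|\le u$ and $\delta(u\ell,e_1)\le u(b+2)$. Inequality \eqref{eq-first} gives an $e_2$ with $|c(1,e_2)|\le1$ and $\delta(1,e_2)\le1+C_0^2/2$. Divide $k$ by $u\ell$ with remainder, use subadditivity, and then adjust $e$. Since $c(k,e+1)=c(k,e)+1$, we obtain
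$$\delta(k,e)\le|c(k,e)|+\frac{b+3}{\ell}\,k+u\ell\,(2+C_0^2/2).$$
The constant $b$ does not depend on $\ell$. Choose $\ell>2(b+3)/\eps$.
\end{proof}

\begin{theorem}\label{thm-torsion}
Given $a_0>0$, there is a $\gamma>0$ such that the following holds for $k\gg0$ and all $B$, $e$ and $a\ge a_0$. If $F\in\cJ(k,e)$ is very general and $|z(F)|\le\gamma k$, then every subobject $A$ satisfies
$$z(A)\le z(F)\frac{d(A)}{d(F)}-\gamma\min\{d(A),d(F/A)\}.$$
In particular, $F$ is $\sigma_{B,a}$-stable.
\end{theorem}
\begin{proof}
We have $z(F)=c(F)$ and $z(A)\le c(A)$. If $\rk A\le\gamma_1k$, apply Proposition \ref{prop-small}. Otherwise, Proposition \ref{prop-large} with $\eps=a_0\gamma_1/2$ gives $z(A)\le|z(F)|-a_0\gamma_1k/2$. This suffices for small $\gamma$, since $d(F)=k\,C_0\cdot H$. For the last statement, note that a nonzero subobject of $F$ has $d>0$, and a nonzero quotient with $d=0$ has $z>0$.
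\end{proof}

\section{The general sheaf of positive rank}\label{sec-rank}

We now prove Theorem \ref{thm-main}. Put $a_0=\rho^2h/4$. For each large $c_2$, choose an apex $\sigma_{B,a}$ with $B=D-tH$ rational and $a_0\le a\le2a_0$. Then $z(\xi)=0$, and $t\to\infty$ with $c_2$. By Lemma \ref{lem-Bertram} and openness of stability, it is enough to show that the very general $E\in M(\xi)$ is $\sigma_{B,a}$-stable.

\subsection{Special sheaves}
The following lemma is a standard part of the theory of moduli spaces of large discriminant (compare \cite[Ch.~9]{HL}).

\begin{lemma}\label{lem-elem}
Fix a vector bundle $E_0$. For $n\gg0$, the kernel of any surjection $E_0\to\bigoplus_{i=1}^n\OO_{x_i}$ with the $x_i$ distinct is a limit of slope-stable sheaves.
\end{lemma}
\begin{proof}
Let $E_1$ be a slope-stable bundle with the same rank $r$ and determinant. For $l\gg0$, general maps $\OO(-lH)^r\to E_j$ have cokernels which are line bundles on smooth curves in one linear system. Subtract distinct points from these line bundles until they have the same very negative degree, and let $E_j'\subset E_j$ be the preimages. Extensions of such line bundles by $\OO(-lH)^r$ form an irreducible family, and $E_1'$ is slope-stable. So $E_0'$ is a limit of slope-stable sheaves, as are its elementary modifications at further points.

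A nonzero traceless map $E_0\to E_0\te K$ does not preserve a general hyperplane in a general fiber. After enough general modifications, we therefore reach a smooth point of the stack of sheaves. It lies on a single component, which must then contain the whole irreducible family of kernels.
\end{proof}

We specialize the points onto curves, as in Hirschowitz's m\'ethode d'Horace. The construction has three parameters, fixed before $c_2$: integers $w,y\ge0$ and a number $s>K\cdot H/2$. Put
$$L_1=\dots=L_{r-1}=\OO(wH),\qquad L_r=\OO(c_1-(r-1)wH).$$
The sum $\sum z(L_i)=c_2(\xi)-c_2(\bigoplus L_i)$ is an integer. Write it as a sum of integers $n_i$ with $|z(L_i)-n_i|\le1$. Choose $k_i$ so that
$$s_i:=d(L_i)-k_i\,C_0\cdot H\in[s,\,s+C_0\cdot H).$$
Let $\Gamma_i$ be a very general curve algebraically equivalent to $k_iC_0$. Let $Z_i$ be the union of a set $Y_i$ of $y$ general points of $S$ and of $n_i-y$ very general points of $\Gamma_i$. We have exact sequences
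$$0\to G_i\to L_i\te I_{Z_i}\to F_i\to0,\qquad G_i=L_i(-\Gamma_i)\te I_{Y_i},$$
where $F_i$ is a line bundle on $\Gamma_i$. All the terms lie in $\cT_B$. Furthermore,
$$z(G_i)=s_i^2/2h-\kappa_i-a-y,$$
where $-2\kappa_i\le0$ is the square of the component of $c_1(L_i)-D$ orthogonal to $H$. The number $\kappa_i$ is independent of $c_2,w,y,s$. Hence $z(F_i)$ is bounded independently of $c_2$ and $w$. Computing the degree of $F_i$ gives
$$n_i-y=g(\Gamma_i)-1+k_im_0(s_i-K\cdot H/2)-z(F_i).$$
Since $k_i\to\infty$, this is at least $g(\Gamma_i)$ for $c_2\gg0$. So $F_i$ is a very general line bundle, and Theorem \ref{thm-torsion} applies to it.

By Lemma \ref{lem-elem} and the irreducibility of $M(\xi)$, the sheaf
$$E(w,y,s)=\bigoplus_iL_i\te I_{Z_i}$$
is a limit of the general sheaves of $M(\xi)$ and their twists by $\Pic^0(S)$.

\subsection{Proof of Theorem \ref{thm-main}}
Suppose the very general $E$ has a proper nonzero subobject with $z\ge0$, and let $v$ be its class. By Lemma \ref{lem-spec}, each $E(w,y,s)$ has a subobject $A$ of class $v$. It is filtered by subobjects of the $G_i$ and the $F_i$, and its cokernel is filtered by the corresponding quotients. We use four choices of the parameters.

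\emph{Step 1:} there is an $N$, independent of $c_2$, with $d(v)\le N$ or $d(\xi-v)\le N$. Take $y=0$ and $s=K\cdot H$. Subobjects of $G_i$ are torsion-free, so they have $z\le s_i^2/2h$ by \eqref{eq-Bog}. Since $z(A)\ge0$, Theorem \ref{thm-torsion} bounds $\min\{d(A_i),d(F_i/A_i)\}$ for each piece $A_i\subset F_i$. Thus for some $J\subset\{1,\dots,r\}$,
$$\Big|d(v)-\sum_{i\in J}d(L_i)\Big|\le N,$$
where $N$ is independent of both $c_2$ and $w$. With $j=|J|$, the sum equals
$$j\,d(\OO_S)+jwh\qquad\text{or}\qquad j\,d(\OO_S)+c_1\cdot H-(r-j)wh .$$
Apply this with $w=0$ and with a fixed $w$ such that $wh>2N+|c_1\cdot H|$. Since $d(\OO_S)\to\infty$, both choices give the same $j$. The two estimates are then compatible only if $j=0$ or $j=r$.

\emph{Step 2:} $d(v)\le N$ is impossible. Take $w=0$, $s=K\cdot H$ and $y$ large. By Theorem \ref{thm-torsion}, for $c_2\gg0$ every nonzero subobject of $F_i$ with $d\le N$ has $z<0$. It remains to show that every nonzero subobject $P$ of $G_i$ has $z(P)<0$.

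Let $P'$ be its kernel. Write its image as $L_i(-\Gamma_i-R)\te I_W$, with $R\geq0$ a divisor and $W$ finite. Then
$$0<d(P)=s_i-R\cdot H-|d(P')| .$$
So $R$ has bounded degree, and it contains at most $y_0$ of the general points $Y_i$, with $y_0$ independent of $y$. The remaining points lie in $W$. By \eqref{eq-Bog}, $z(P)\le s_i^2/h-(y-y_0)$, which is negative for large $y$. Hence $z(v)<0$, a contradiction.

\emph{Step 3:} $d(\xi-v)\le N$ is impossible. Take $w=y=0$ and $s$ large. By Theorem \ref{thm-torsion}, for $c_2\gg0$ every nonzero quotient of $F_i$ with $d\le N$ has $z>0$. It remains to show that every nonzero quotient $Q=G_i/P$ has $z(Q)>0$.

This is clear for large $s$ if $P=0$. Otherwise \eqref{eq-Bog} gives
$$z(Q)\ge\frac{s_i^2-(s_i-d(Q))^2}{2h}-\kappa_i\ge\frac{s\,d(Q)}{2h}-\kappa_i .$$
For large $s$, we may therefore assume that $d(Q)<\min(1,\sqrt{2ha_0})$. In the notation of Step 2, $d(Q)=R\cdot H+|d(P')|$. So $R=0$, and $c(P')<a_0$ by \eqref{eq-Bog}. Then
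$$z(Q)=\operatorname{length}W+a\rk P'-c(P')>0,$$
because $W$ is nonempty or $P'$ is nonzero. Hence $z(\xi-v)>0$, again a contradiction.\qed

\section{The effective cone}\label{sec-eff}

\subsection{Big divisors}
We normalize $\lambda$ as in \cite[\S2]{CHW}. For a family $\cE$ of sheaves in $M(\xi)$ over a smooth projective curve $T$, the degree of $\lambda(\zeta)$ on $T$ is $-\chi(S\times T,\cE\te\zeta)$. On $Q_\xi$, the class $\lambda(\zeta)$ is an affine-linear function of $t$, and it is ample for $t\gg0$ \cite[\S8.1]{HL}.

\begin{proof}[Proof of Theorem \ref{thm-big}]
Choose a rational $\zeta_0$ on the right branch with $\eps/2\le\Delta(\zeta_0)+\tau/8<\eps$. Every class in the statement is a positive combination of $\lambda(\zeta_0)$ and an ample class. So it suffices to prove that $\lambda(\zeta_0)$ is pseudo-effective.

Define $B$ and $a$ by \eqref{eq-RR}. By Theorem \ref{thm-main} with $D=K/2$, the general $E\in M(\xi)$ is $\sigma_{B,a}$-stable. By \cite{BDPP}, we need only show that $\lambda(\zeta_0)$ has nonnegative degree on curves through such a sheaf. After a finite cover, such a curve carries a family $\cE$. All its fibers lie in $\cT_B$. We adapt the proof of the Positivity Lemma of Bayer and Macr\`i \cite{BM1}, which rests on \cite{AP}.

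Let $\OO_T(1)$ be very ample, and let $P_m$ be the direct image of $\cE\te\OO_T(m)$ on $S$. For $m\gg0$ there are no higher direct images, so the degree in question is $-z(P_m)$. We claim that $P_m\in\cT_B$ for $m\gg0$.

Let $Q_m\in\cF_B$ be the quotient of $P_m$ by its $\cT_B$-part. Each nonzero section of $\OO_T(1)$ embeds $P_m$ in $P_{m+1}$ with cokernel in $\cT_B$. It therefore induces a surjection $Q_m[1]\to Q_{m+1}[1]$ in $\cA_B$. As $\cA_B$ is noetherian, the class of $Q_m$ is eventually constant, and then all these surjections are isomorphisms. If $Q_m\neq0$, restriction to a general point gives a pencil of square matrices with no singular member. This is absurd, which proves the claim.

The torsion-free sheaf $P_m$ embeds in a direct sum of finitely many general fibers of $\cE$. By the claim, it is a subobject of this sum. The sum is semistable with $z=0$, so $z(P_m)\le0$.
\end{proof}

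For the Hilbert scheme, $\lambda(\zeta)=tH^{[n]}-\frac12\partial$, and $Q_\xi$ has equation
$$(tH-K/2)^2=2n+2\Delta+\tau/4 .$$
Thus for every $\eps>0$ and $n\gg0$,
\begin{equation}\label{eq-Hilb}
tH^{[n]}-\tfrac12\partial\ \text{ is big if }\ t>0\ \text{ and }\ (tH-K/2)^2\ge2n+\eps .
\end{equation}

\subsection{Brill--Noether divisors}
The Brill--Noether divisor of a bundle $V$ on $S^{[n]}$ has class $\rk(V)\,(\nu(V)^{[n]}-\frac12\partial)$. We assume no stability of $V$.

\begin{proposition}\label{prop-BN}
Suppose $H^*(V\te I_Z)=0$ for some $Z\in S^{[n]}$. Let $L$ be an ample $\mathbb Q$-divisor, and assume that $t_0=\sqrt{(2n+\tau/4)L^2}$ is greater than $|K\cdot L|/2$. Then $(\nu(V)-K/2)\cdot L\ge t_0$.
\end{proposition}
\begin{proof}
Coarsen the Harder--Narasimhan filtration of $V$ with respect to $L$ to $V_1\subset V_2\subset V$. We do this so that the values of $(\nu-K/2)\cdot L$ on the factors of $V_1$, $V_2/V_1$ and $V/V_2$ lie in $[t_0,\infty)$, $(-t_0,t_0)$ and $(-\infty,-t_0]$, respectively.

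The bundle $V_1$ has no $H^2$ for slope reasons, and no section vanishing on $Z$. So $\chi(V_1)\le n\rk V_1$. The sheaf $V/V_2$ has no $H^0$ for slope reasons, and no $H^2$ since $H^2(V)=0$. So $\chi(V/V_2)\le0$. For a semistable factor $G$ of $V_2/V_1$, the Bogomolov inequality and the Hodge index theorem give
$$\frac{\chi(G)}{\rk G}=\frac{(\nu(G)-K/2)^2}2-\frac\tau8-\Delta(G)<\frac{t_0^2}{2L^2}-\frac\tau8=n .$$
Since $\chi(V)=n\rk V$, we must have $V_1=V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fail}]
By the classification of surfaces, $S$ is of general type. For $n\gg0$, choose a rational $t>0$ such that $L=tH-K/2$ satisfies
$$2n+\tau/8\le L^2<2n+\tau/4 .$$
Then $L$ is ample, the hypothesis of Proposition \ref{prop-BN} holds, and $tH^{[n]}-\frac12\partial$ is big by \eqref{eq-Hilb}. Consider the linear function
$$N^{[n]}-\tfrac x2\partial\ \longmapsto\ N\cdot L-x\,(K\cdot L/2+t_0).$$
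It is nonnegative on $\partial$ and on $N^{[n]}$ for effective $N$. It is nonnegative on every Brill--Noether divisor by Proposition \ref{prop-BN}. Its value on our big class is $L^2-t_0<0$.
\end{proof}

\begin{example}
Let $S$ be a fake projective plane. It has Picard rank one and signature $1$, and $K\equiv3L$ for an ample class $L$ with $L^2=1$. The Hilbert scheme $S^{[n]}$ has Picard rank two. For $x>0$ and $n\gg0$, the class $xL^{[n]}-\frac12\partial$ is big when
$$(x-\tfrac32)^2\ge2n+\eps,$$
while every Brill--Noether divisor satisfies $(x-\frac32)^2\ge2n+\frac14$.

Take a large integer $l$ and $n=\chi(lL)=\binom{l-1}2$. Then $(l-\frac32)^2=2n+\frac14$, so the determinant of the tautological bundle of $lL$ is big. On $\PP^2$, with $n=\chi(\OO(l))$, the same construction gives the divisor of schemes lying on a curve of degree $l$. That divisor spans an edge of the effective cone \cite{ABCH,CHW}.
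\end{example}

\end{document}
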